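# Universality of bifurcations from twisted states in oscillator rings with higher-order interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bick, Böhle and Kuehn expanded the bifurcation equation of a twisted state in a nonlocal ring of phase oscillators to third order, and showed that higher-order interactions control its cubic coefficient. They asked whether every polynomial allowed by the symmetry can be obtained by adding enough interactions. We prove that it can, at each of their bifurcation points, and we determine the nonlinear stability of the bifurcating states. We then allow any number of critical modes and find the exact interaction order required: $(N+1)$-body interactions realize every $O(2)$-equivariant $N$-jet on an attracting center manifold, while $N$-body interactions do not. Finally, three-body interactions suffice to make an approximation of any flow on any closed manifold bifurcate from a twisted state, on an attracting invariant manifold.

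## 1. Introduction

### 1.1 Setting

Let $\mathbb S=\mathbb R/2\pi\mathbb Z$, with normalized Haar measure. Fix a winding number $q\ge1$ and a real even kernel $W\in L^2(\mathbb S)$ with Fourier coefficients $w_k=w_{-k}$. The main example is the indicator function $W_r$ of $[-2\pi r,2\pi r]$, for which $w_k=\sin(2\pi kr)/(\pi k)$ when $k\ne0$.

For $\mathbf m\in(\mathbb Z\setminus\{0\})^d$ with $\sigma(\mathbf m):=\sum_i m_i>0$, consider the $(d+1)$-body interaction
$$
\int_{\mathbb S^d}W\Big(\sum_i m_i(y_i-x)\Big)\sin\Big(\sum_i m_i\big(\Theta(y_i)-\Theta(x)\big)\Big)\,dy. \tag{1}
$$
These are the symmetric interactions introduced in [BBK, §5].

Write $\Theta(x)=qx+v(x)$. We factor out the common phase by taking $v$ in $X=H^1(\mathbb S,\mathbb R)/\mathbb R$, which we identify with the mean-zero functions. Let $F_{\mathbf m}(v)\in X$ denote (1). A *network* is a finite real linear combination $F$ of the $F_{\mathbf m}$. Its dynamics is $\dot v=F(v)$, and the equilibrium $v=0$ is the $q$-twisted state. Let $\mathcal N_D$ be the space of networks whose interactions involve at most $D$ bodies. The model studied in [BBK] is
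$$F_{(1)}+\lambda F_{(1,1)}+\mu F_{(1,-1,1)},\qquad W=W_r.$$

We use the coordinates
$$v=\operatorname{Im}\sum_{n\ge1}z_ne^{inx},\qquad z_{-n}:=-\bar z_n .$$
Every network commutes with the rotations $v\mapsto v(\cdot+\phi)$, which act by $z_n\mapsto e^{in\phi}z_n$. It also commutes with the reflection $v(x)\mapsto-v(-x)$, which acts by $z_n\mapsto\bar z_n$. *Equivariant* refers to this action of $O(2)$. In particular, $DF(0)$ multiplies $z_n$ by a real number $\lambda_n$.

For a finite nonempty set $K\subset\mathbb N$, let $X_K\cong\mathbb C^K$ be the span of the modes in $K$, and let $\Pi$ be the orthogonal projection onto $X_K$. We call $F$ *$K$-critical* if $\lambda_n=0$ on $K$ and $\inf_{n\notin K}|\lambda_n|>0$. It is *stably* $K$-critical if also $\lambda_n<0$ for $n\notin K$.

A *family* $F_s$ is a combination of finitely many interactions whose strengths are smooth in a finite-dimensional parameter $s$ near $0$. If $F_0$ is $K$-critical, there is a local equivariant map $\psi(\cdot,s):X_K\to X_K^\perp$ with
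$$
(I-\Pi)F_s(z+\psi)=\tau\,D_z\psi\; f,\qquad f(z,s):=\Pi F_s(z+\psi(z,s)). \tag{2}
$$
For $\tau=0$ this is the Lyapunov–Schmidt reduction. For $\tau=1$ it is the center manifold reduction, of any prescribed finite smoothness [HI, Ch. 2]. We call $f$ the *reduced field*.

If $K=\{\ell\}$ and $\tau=0$, equivariance gives $f(a\sin\ell x,s)=h(a,s)\sin\ell x$ with $h$ odd in $a$. This $h$ is the bifurcation function of [BBK].

### 1.2 Previous results

The stability of twisted states under pairwise coupling was studied by Wiley, Strogatz and Girvan [WSG] and by Medvedev and Wright [MW]. The main theorem of Bick, Böhle and Kuehn [BBK, §3.3] is the expansion
$$h(a,s)=a(\gamma_1a^2+\gamma_2s)+O(a^4+|s|a^2+s^2),$$
with explicit $\gamma_1,\gamma_2$. For $\ell=q$, under conditions on $q$ and $r$, they show that $\lambda$ and $\mu$ can give $\gamma_1$ any value. They treat stability at the linear level and leave nonlinear stability open. In their §6 they ask

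> "if every polynomial that respects the symmetry of the system can be obtained as a Taylor expansion of the function $\Phi^\dagger(a,s)=h(a,s)$ when adding enough higher-order interactions."

Later, Bick, Böhle and Omel'chenko [BBO] analyzed Hopf bifurcations of twisted states in rings with phase lags and triplet coupling. Yagasaki [Y1] used a center manifold to obtain the bifurcating states of the pairwise model and their stability, and studied feedback control in [Y2]. The local analyses in [BBK, BBO, Y1] concern one critical mode and stop at cubic order. Chaos was found numerically in small all-to-all networks with nonpairwise coupling [BAR]. To my knowledge, the question above has remained open.

### 1.3 New results

The first theorem answers the question. In this theorem the kernel may also depend on $s$, continuously in $L^2$ and with smooth Fourier coefficients. It therefore covers every parameter curve $(r(s),\lambda(s),\mu(s))$ allowed in [BBK]. Let $U_n=F_{(1,-1,1,\dots,-1,1)}$ be the $2n$-body interaction with alternating unit coefficients.

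**Theorem 1 (one mode).** Let $F_s$ be a family with $F_0$ $\{\ell\}$-critical. Let $\eta_0,\eta_1,\dots$ be arbitrary smooth functions of $s$ with $\eta_0(0)=0$.

**(a)** Fix $N\ge1$ and either of the following lists of $N+1$ interactions:

- the unit-coefficient interactions $U_{N+2},\dots,U_{2N+2}$;
- the triplets $F_{(j,j)}$ for any $N+1$ distinct integers $j>(2N+1)\ell$.

These can be added to $F_s$, with strengths smooth in $s$ and without changing $DF_0(0)$, so that uniformly for small $s$
$$
h(a,s)=\sum_{k=0}^N\eta_k(s)a^{2k+1}+O(|a|^{2N+3}). \tag{3}
$$

**(b)** One can achieve (3) for all $N$ simultaneously by adding an infinite series of triplets. The series converges uniformly on the unit ball of $X$, together with all its $v$-derivatives.

**(c)** Suppose that $F_0$ is stably critical. For the original or a modified family, let $(a,s)$ be a sufficiently small zero of $h$ with $a\neq0$. The corresponding circle of equilibria is exponentially stable in $H^1$, with asymptotic phase, if $\partial_ah(a,s)<0$. It is unstable if $\partial_ah(a,s)>0$.

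By (c), the branch in [BBK] is nonlinearly stable if $\gamma_1<0$ and unstable if $\gamma_1>0$, provided the noncritical modes are stable. For another application, prescribe the polynomial $a\prod_{j=1}^N(js-a^2)$ in (3) and rescale $a=\sqrt s\,b$. Then $\lceil N/2\rceil$ distinct stable circles bifurcate simultaneously.

The second theorem treats any number of critical modes. Relabeling $z_{\ell n}$ as $z_n$ identifies $X_{\ell K}$ with $\mathbb C^K$ and preserves the class of equivariant vector fields.

**Theorem 2 (all jets, with the optimal interaction order).** Let $N\ge2$. The following hold for both reductions in (2).

**(a)** Assume $w_q\ne0$. For every finite $K\subset\mathbb N$ there is $\ell\geq1$, independent of $N$, with the following property. Let $g_s$ be any smooth family of equivariant polynomial vector fields of degree at most $N$ on $\mathbb C^K$, with $Dg_0(0)=0$. Then there is a family $F_s\in\mathcal N_{N+1}$ such that $F_0$ is stably $\ell K$-critical and
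$$f(z,s)=g_s(z)+O(|z|^{N+1}).$$

**(b)** Assume $w_{q+1}\neq\pm w_{q-1}$. For any given $K$-critical network, the terms of degrees $2,\dots,N$ in the reduced field can be made equal to any equivariant ones by adding an element of $\mathcal N_{N+1}$ with zero linearization.

**(c)** The order $N+1$ cannot be lowered. There is $n=n(N)$ such that, for $K=\{1,\dots,n\}$, the degree-$N$ terms of the reduced fields of $\ell K$-critical networks in $\mathcal N_N$ form a Lebesgue-null set of equivariant fields. This holds even after taking the union over all $\ell$, $q$ and $W$.

The hypothesis $w_q\ne0$ is necessary, since otherwise there are no critical networks (§2). For $W_r$ it says that $2qr\notin\mathbb Z$. The hypothesis of (b) excludes finitely many $r$. We prove (c) for arbitrary symmetric $N$-body kernels and coupling functions.

Although triplets cannot realize all cubic jets, they can approximate all flows.

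**Theorem 3 (all flows, with three bodies).** Assume $w_q\neq0$. Let $g$ be a smooth vector field on a closed connected manifold $\mathcal M$, and let $\rho\in\mathbb N$ and $\varepsilon>0$. There are a family $F_s\in\mathcal N_3$ and a constant $c>0$ with the following property.

For every small $s>0$, the equation $\dot v=F_s(v)$ has an invariant manifold $\mathcal A_s\cong\mathcal M\times S^1$. It lies within distance $O(s)$ of the twisted state and attracts a neighborhood in $X$ exponentially. The circles $\{p\}\times S^1$ are rotation orbits, and the flow on $\mathcal A_s$ is
$$\dot p=cs\,\tilde g_s(p),\qquad \dot\phi=0,\qquad \|\tilde g_s-g\|_{C^\rho}<\varepsilon .$$
The statement is false for $\mathcal N_2$.

Thus every structurally stable flow on a closed manifold occurs, up to orbit equivalence and modulo rotation. Taking an Anosov flow gives chaotic attractors that bifurcate directly from a twisted state, with identical oscillators and no phase lag.

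All results concern the continuum equation. The coupling strengths we construct may be large and of either sign.

Realizing jets on center manifolds in order to produce complicated dynamics goes back to Hale [Ha] for delay equations and Poláčik [P] for parabolic equations. Passing through slow–fast quadratic systems is an idea of Vakulenko [V]; see also [T]. Lemma 8 uses an argument of Helson and Lowdenslager [HL]. The difficulty here is that the kernel is fixed and only finitely many scalar strengths are free.

## 2. Fourier structure and controls

For $\mathbf n\in(\mathbb Z\setminus\{0\})^d$ with $\sigma(\mathbf n)>0$, define the monomial field
$$M_{\mathbf n}(v)=\operatorname{Im}\big(z_{n_1}\cdots z_{n_d}\,e^{i\sigma(\mathbf n)x}\big).$$
Call $\mathbf n$ *admissible* for $K$ if all the $|n_i|$ and $\sigma(\mathbf n)$ lie in $K$. The admissible $M_{\mathbf n}$ span the equivariant homogeneous fields of degree $d$ on $X_K$. Indeed, rotations force the weights to match, and the reflection forces real coefficients. Put
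$$\beta^d_k=w_{q+k}-(-1)^dw_{q-k}\qquad(k\ge1).$$

**Lemma 4.** The map $F_{\mathbf m}:X\to X$ is analytic, and $F_{\mathbf m}=w_qA_{\mathbf m}+B_{\mathbf m}$, where
$$A_{\mathbf m}(v)(x)=\int_{\mathbb S^d}\sin\Big(\sum_im_i(v(y_i)-v(x))\Big)dy,$$
$$B_{\mathbf m}(v)=\frac{m_1\cdots m_d}{2^d}\sum_{k\ge1}\beta^d_kM_{k\mathbf m}(v)+O(\|v\|^{d+1}). \tag{4}$$

*Proof.* Write $\sigma=\sigma(\mathbf m)$. Inserting $W(t)e^{iqt}=\sum_kw_{q+k}e^{-ikt}$ into (1) gives
$$F_{\mathbf m}(v)=\operatorname{Im}\big[e^{-i\sigma v}\,\mathcal T(e^{im_1v},\dots,e^{im_dv})\big], \tag{5}$$
where
$$\mathcal T(u_1,\dots,u_d)=\sum_{k\in\mathbb Z}w_{q+k}\Big(\prod_i\hat u_i(km_i)\Big)e^{ik\sigma x}.$$
By Parseval's identity,
$$\|\mathcal T(u_1,\dots,u_d)\|_{H^1}\le\max(1,\sigma/|m_1|)\,\sup_k|w_k|\,\prod_i\|u_i\|_{H^1}. \tag{6}$$
Since $H^1$ is a Banach algebra, $F_{\mathbf m}$ is analytic. It also depends continuously on $W$, together with all its $v$-derivatives.

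The term $k=0$ in (5) is $w_qA_{\mathbf m}$. Let $B_{\mathbf m}$ be the sum of the other terms. These do not see constants in any argument of $\mathcal T$, and
$$e^{imv}=1+\frac m2\sum_{n\ne0}z_ne^{inx}+O(\|v\|^2).$$
Pairing $k$ with $-k$ and using $z_{-n}=-\bar z_n$ gives (4). ∎

Since $DA_{\mathbf m}(0)=-\sigma(\mathbf m)I$, the eigenvalues of $DF_{\mathbf m}(0)$ are
$$
\lambda_n=\tfrac m2\beta^1_{n/m}-mw_q\quad\text{for }\mathbf m=(m),\qquad
\lambda_n=-\sigma(\mathbf m)w_q\quad\text{for }d\ge2. \tag{7}
$$
Here $\beta^1$ is extended by zero off $\mathbb N$. If $w_q=0$, then $\lambda_n\to0$ for every network, so no network is critical.

If $w_q\ne0$, then no sequence $\beta^d$ vanishes identically. Otherwise, taking $k=2q,4q,\dots$ would give $|w_q|=|w_{3q}|=|w_{5q}|=\cdots$, contradicting $w_k\to0$. Let $k_d$ be the least $k$ with $\beta^d_k\ne0$. It depends only on the parity of $d$.

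We shall use two elementary facts.

**(B)** A rotation-equivariant homogeneous polynomial of degree $p$ from $X_K$ to $H^1(\mathbb S,\mathbb C)$ contains only frequencies that are sums of $p$ elements of $\pm K$. This follows by comparing weights.

**(V)** If $j_0,\dots,j_N$ are distinct positive integers, then every odd polynomial of degree at most $2N+1$ equals $\sum_ic_i\sin(j_it)+O(t^{2N+3})$ for suitable real $c_i$. This holds because the Vandermonde matrix in the $j_i^2$ is invertible.

**Lemma 5.** Let $\gamma:X_K\to X$ be an equivariant polynomial map. If $|m_1|>p\max K$, then $B_{\mathbf m}(\gamma(z))=O(|z|^{p+1})$.

*Proof.* By (B), the Taylor polynomial of order $p$ of $z\mapsto e^{im_1\gamma(z)}$ has frequencies of modulus at most $p\max K$. The terms $k\ne0$ of $\mathcal T$ see only frequencies of modulus at least $|m_1|$ in the first argument. Now apply (6) to the Taylor remainder. ∎

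We next compute the reduced field to all orders. Write $[\,\cdot\,]_p$ for the homogeneous part of degree $p$ in $z$, and let $\psi_p$, $f_p$ be those parts of $\psi$, $f$. Put $L=DF_s(0)$. By (B), $\psi_0=\psi_1=0$, so $f_1=Lz$. With $\psi_{<p}=\sum_{j<p}\psi_j$, equation (2) gives, for $p\ge2$,
$$
\begin{aligned}
f_p&=\Pi\,[F_s(z+\psi_{<p})]_p,\\
L\psi_p-\tau D\psi_p\,Lz&=-(I-\Pi)[F_s(z+\psi_{<p})]_p+\tau\sum_{j=2}^{p-1}D\psi_j\,f_{p+1-j}.
\end{aligned} \tag{8}
$$
At $s=0$ the operator acting on $\psi_p$ is $L|_{X_K^\perp}$, which is invertible. Thus (8) determines the coefficients up to any fixed order for small $s$. By (B), only finitely many modes are involved, so the coefficients are smooth in $s$.

**Definition.** Let $p\ge2$, and let $E$ be a homogeneous field of degree $p$ on $X_K$. A network $G$ is a *$p$-control with effect $E$* if $DG(0)=0$ and
$$G(\gamma(z))=O(|z|^p),\qquad \Pi G(\gamma(z))=E(z)+O(|z|^{p+1})$$
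for every equivariant polynomial map $\gamma(z)=z+O(|z|^2)$ from $X_K$ to $X$.

**Lemma 6.** If $G$ is a $p$-control with effect $E$, then adding $c(s)G$ to $F_s$ leaves $L$ and $f_1,\dots,f_{p-1}$ unchanged, and replaces $f_p$ by $f_p+c(s)E$.

*Proof.* The linearization is unchanged by definition. For $j<p$ we have $[G(z+\psi_{<j})]_j=0$, so induction in (8) shows that $\psi_j$ and $f_j$ are unchanged. The first line of (8) then gives the change in $f_p$. ∎

## 3. Proof of Theorem 1

Since $F_0$ is critical, $w_q\ne0$ for small $s$.

**(a)** By (7), the linearization of each listed interaction is a nonzero multiple of the identity. Add a multiple of one of them to make $\lambda_\ell(s)=\eta_0(s)$. Its strength vanishes at $s=0$.

The equivariant homogeneous fields on $X_{\{\ell\}}$ are the real multiples of $|z_\ell|^{2k}z_\ell$. By Lemma 6, it therefore suffices to find, for $k=1,\dots,N$, a $(2k+1)$-control with nonzero effect in the span of the list. The coefficients in (3) can then be fixed in increasing order.

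*Unit coefficients.* Put $Z=\int e^{iv}$. The $A$-part of $U_n$ is $|Z|^{2n-2}\operatorname{Im}(Ze^{-iv})$, and its $B$-part is $O(\|v\|^{2n-1})$. Hence
$$G_k:=\sum_{j=0}^k(-1)^j\binom kjU_{N+2+j}=w_q|Z|^{2N+2}(1-|Z|^2)^k\operatorname{Im}(Ze^{-iv})+O(\|v\|^{2N+3}).$$
For mean-zero $v$ we have $1-|Z|^2=\int v^2+O(\|v\|^3)$, so
$$G_k(v)=-w_q\Big(\int v^2\Big)^kv+O(\|v\|^{2k+2}).$$
This is a $(2k+1)$-control with effect $-2^{-k}w_q|z_\ell|^{2k}z_\ell$.

*Triplets.* By (V), choose $c_i$ with $\sum_ic_i\sin(j_it)=t^{2k+1}+O(t^{2k+3})$. Put $G_k=\sum_ic_iF_{(j_i,j_i)}$. Then $\sum_ic_ij_i=0$, so $DG_k(0)=0$. By Lemma 5, the $B$-parts are $O(|z|^{2k+2})$ along $\gamma$. The $A$-parts contribute
$$w_q\iint\big(v(y)+v(y')-2v(x)\big)^{2k+1}dy\,dy'+O(\|v\|^{2k+3}).$$
Thus $G_k$ is a $(2k+1)$-control, and its effect does not depend on the $j_i$.

To see that the effect is nonzero, take $v=\sin\ell x$. The function
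$$\varphi(t)=\iint(v(y)+v(y')-2t)^{2k+1}dy\,dy'$$
is strictly decreasing. Therefore $\int v\,\varphi(v)=\int v\,(\varphi(v)-\varphi(0))<0$, as required.

**(b)** Adjust $\lambda_\ell$ with a triplet as above. Fix a compact neighborhood of $s=0$ on which $w_q\ne0$ and $L$ is invertible on $X_{\{\ell\}}^\perp$. Since $\tau=0$, the recursion (8) is solvable there for every $p$.

At step $k$, use the triplet control $G_k$ with $j_i=(i+1)J$ for $0\le i\le k$, where $J>(2k+1)\ell$. Its coefficients $c_i$ are $O_k(J^{-2k-1})$. For $\|v\|\le1$ we have $\|e^{ijv}\|_{H^1}\le Cj$. Hence (5) and (6) give
$$\|D^\rho F_{(j,j)}(v)\|\le C_\rho j^{\rho+3}.$$
For $k\ge2$, the $C^{2k-3}$ norm of $G_k$ on the unit ball is therefore $O_k(J^{-1})$.

The multiple of $G_k$ needed to fix the coefficient of $a^{2k+1}$ does not depend on $J$. We can thus choose $J$ so large that the added term has $C^{2k-3}$ norm at most $2^{-k}$, uniformly in $s$. The series converges with all derivatives. By (8), each coefficient of $h$ depends continuously on finitely many derivatives of $F_s$ at $0$. It therefore has the prescribed value in the limit.

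**(c)** Put $v_a=a\sin\ell x+\psi(a\sin\ell x,s)$. By (2), for all small $a$,
$$F_s(v_a)=h(a,s)\sin\ell x. \tag{9}$$
At the given zero, the operator $L_a=DF_s(v_a)$ is norm-close to $DF_0(0)$. Since $v_a$ is odd, $L_a$ commutes with the reflection. Its spectrum thus consists of a part in $\{\operatorname{Re}\lambda\le-\kappa\}$ for a fixed $\kappa>0$, one small simple eigenvalue on the even functions, and one small simple real eigenvalue $\theta$ on the odd functions.

The rotation orbit of $v_a$ is a smooth circle in $X$, being the image of a circle under $z\mapsto z+\psi(z,s)$. Its tangent $\partial_xv_a$ is a nonzero even null vector of $L_a$. So the small even eigenvalue is $0$.

Let $\chi$ be the eigenfunctional for $\theta$ on the odd functions, normalized by $\chi(\sin\ell x)=1$. Differentiating (9) in $a$ and applying $\chi$ gives
$$\theta\,\chi(\partial_av_a)=\partial_ah(a,s).$$
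As $(a,s)\to0$ we have $\chi(\partial_av_a)\to1$. Hence $\theta$ has the sign of $\partial_ah$.

If $\theta<0$, the equilibria near $v_a$ form the circle, its tangent spans $\ker L_a$, the eigenvalue $0$ is simple, and the remaining spectrum lies strictly in the left half-plane. These are the hypotheses of the generalized principle of linearized stability [PSZ, Thm. 2.1]. It gives stability and exponential convergence to a point of the circle.

If $\theta>0$, the strong unstable manifold contains a nonconstant solution tending to $v_a$ as $t\to-\infty$. So the circle is unstable. ∎

## 4. Proof of Theorem 2

### 4.1 Nonlinear terms

**Lemma 7.** Let $w_q\ne0$ and $p\ge2$, and suppose that $k_p$ divides every element of $K$. Then every equivariant homogeneous field of degree $p$ on $X_K$ is the effect of a $p$-control in $\mathcal N_{p+1}$.

*Proof.* Let $\mathbf n$ be admissible of length $p$, and put $\mathbf m=\mathbf n/k_p$. By (V), choose integers $j_i>p\max K$ and real $c_i$ with
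$$\sin t-\sum_ic_i\sin(j_it)=O(t^{p+1}).$$
Set
$$G_{\mathbf n}=F_{\mathbf m}-\sum_ic_iF_{j_i\mathbf m}\in\mathcal N_{p+1}.$$
The $A$-parts sum to $O(\|v\|^{p+1})$. All the $B$-parts are $O(\|v\|^p)$, so $DG_{\mathbf n}(0)=0$. By Lemma 5, each $B_{j_i\mathbf m}$ is $O(|z|^{p+1})$ along $\gamma$. By (4), $G_{\mathbf n}$ is therefore a $p$-control with effect
$$\frac{m_1\cdots m_p}{2^p}\Big(\beta^p_{k_p}M_{\mathbf n}+\sum_{\substack{k>k_p\\ k\mathbf m\text{ admissible}}}\beta^p_kM_{k\mathbf m}\Big).$$
The coefficient of $M_{\mathbf n}$ is nonzero, and every other monomial has a larger value of $\sigma$. The effects of $p$-controls form a vector space. Downward induction on $\sigma(\mathbf n)\in K$ shows that it contains every admissible monomial. ∎

Under the hypothesis of Theorem 2(b), all $k_p$ equal $1$, and criticality gives $w_q\neq0$. Applying Lemmas 6 and 7 successively for $p=2,\dots,N$ proves (b).

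### 4.2 The linear part

We must make finitely many eigenvalues vanish while keeping all the others negative. By (7), the pairwise interactions provide the dilates of the single sequence $\beta^1$. We show that these become complete once rational dilations are allowed, and then clear denominators.

**Lemma 8.** Let $w_q\neq0$ and let $K$ be finite. There are a multiple $\ell$ of $k_1k_2$ and networks $F^\mu\in\mathcal N_3$, affine in $\mu\in\mathbb R^K$, such that $\lambda_{\ell n}=\mu_n$ for $n\in K$. At $\mu=0$, all other eigenvalues are at most $-1/2$.

*Proof.* Let $\mathbb Q_+$ be the discrete multiplicative group of positive rationals. Regard $\beta=\beta^1$ as an element of $\ell^2(\mathbb Q_+)$, and put $(S_tb)(y)=b(y/t)$. We claim that the translates $S_t\beta$ span a dense subspace.

Let $V_+$ be the closed span of $\{S_t\beta:t>1\}$, and let $u$ be the component of $\beta$ orthogonal to $V_+$. Every element of $V_+$ vanishes at $k_1$. Thus $u(k_1)=\beta_{k_1}\ne0$.

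For $t>1$ we have $S_tu\in V_+$. Hence $\langle u,S_tu\rangle=0$ for all $t\ne1$. By Plancherel's theorem, $|\hat u|^2$ is almost everywhere a positive constant on the compact dual group. The translates of $u$ therefore form an orthogonal basis of $\ell^2(\mathbb Q_+)$. They all lie in the closed span of the translates of $\beta$, which proves the claim.

For each $n\in K$, approximate the unit vector at $n$ by a finite real combination of translates of $\beta$. The matrix of values of these approximations on $K$ is close to the identity. Multiplying by its inverse gives finite combinations $b^{(n)}$ with
$$b^{(n)}(n')=\delta_{nn'}\quad(n'\in K),\qquad \sum_{n\in K}|b^{(n)}(t)|\le\tfrac12\quad(t\in\mathbb Q_+\setminus K).$$

Choose a multiple $\ell$ of $k_1k_2$ that clears the denominators of all the translations used. Then $S_\ell b^{(n)}$ is a finite combination of sequences $S_m\beta$ with $m\in\mathbb N$. By (7), $S_m\beta$ is the eigenvalue sequence of $\frac2mF_{(m)}-F_{(1,1)}$. So there is $T^{(n)}\in\mathcal N_3$ with eigenvalues $\lambda_j=b^{(n)}(j/\ell)$. The network
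$$F^\mu=\frac1{2w_q}F_{(1,1)}+\sum_{n\in K}(1+\mu_n)T^{(n)}$$
has eigenvalues $-1+\sum_n(1+\mu_n)b^{(n)}(j/\ell)$, as required. ∎

**Proof of Theorem 2(a).** The linear part of $g_s$ is diagonal, with real entries $\mu_n(s)$ that vanish at $s=0$. Start from $F^{\mu(s)}$. Every $k_p$ divides $\ell$, so Lemma 7 applies to $\ell K$. For each $p=2,\dots,N$, choose $p$-controls whose effects form a basis of the equivariant homogeneous fields of degree $p$. By Lemma 6, we can successively match $f_2,\dots,f_N$ to $g_s$, with strengths smooth in $s$ and without changing the linearization. ∎

### 4.3 The lower bound

We prove Theorem 2(c) for all right-hand sides that are finite sums
$$\sum_j\int_{\mathbb S^{N-1}}W_j(y)\,\Gamma_j\big(\Theta(x+y_1)-\Theta(x),\dots,\Theta(x+y_{N-1})-\Theta(x)\big)\,dy,$$
where each $W_j$ is even and integrable, and each $\Gamma_j$ is odd, smooth and periodic. These define smooth equivariant maps $F$ on $X$, and they include $\mathcal N_N$. The Taylor polynomial of order $N$ of such a map has the form
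$$\sum_{|\alpha|\le N}\int H_\alpha(y)\prod_{i=1}^{N-1}\big(v(x+y_i)-v(x)\big)^{\alpha_i}dy, \tag{10}$$
with real $H_\alpha\in L^1$.

Fix $\ell$ and let $Y=X_{\{\ell,2\ell,\dots,Nn\ell\}}$. Let $\mathcal J(F):Y\to Y$ be obtained by restricting (10) to $Y$ and projecting onto $Y$. For $v\in Y$, the product in (10) is a real trigonometric polynomial in $y$ with frequencies in $\ell\{-N^2n,\dots,N^2n\}^{N-1}$. So $\mathcal J(F)$ lies in a real vector space that is independent of $q$, $W_j$ and $\Gamma_j$, and has dimension at most
$$(N+1)^{N-1}(2N^2n+1)^{N-1}. \tag{11}$$

By (B), the polynomials $\psi_2,\dots,\psi_N$ take values in $Y$. Hence (8) expresses $f_N$ as a rational function of $\mathcal J(F)$. This function is smooth on an open subset of the linear subspace defined by equivariance and by the vanishing of the linear part on $X_{\ell K}$. That open subset contains $\mathcal J(F)$ for every $\ell K$-critical $F$.

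On the other hand, every $N$-tuple with entries in $\{1,\dots,\lfloor n/N\rfloor\}$ is admissible for $K$. The space of equivariant homogeneous fields of degree $N$ therefore has dimension at least $\lfloor n/N\rfloor^N/N!$. For large $n$ this exceeds (11).

A smooth image of a space of smaller dimension is null. So is the countable union of these images over $\ell$. ∎

## 5. Proof of Theorem 3

Put $\nu=\rho+1$. Call a closed invariant manifold $M$ of a finite-dimensional flow $\Phi^t$ *$\nu$-attracting* if there are constants $C$, $\omega>0$ and $\kappa>\nu\omega$ such that:

- $\|D\Phi^t|_{TM}\|\le Ce^{\omega|t|}$ for all $t\in\mathbb R$;
- the induced map on the normal bundle has norm at most $Ce^{-\kappa t}$ for $t\ge0$.

We use the persistence theorem [F1, HPS]. Such a manifold attracts a neighborhood exponentially. Every $C^\nu$-close vector field has a $C^\nu$-close $\nu$-attracting manifold, with nearby rates, which is the maximal invariant set in a fixed neighborhood of $M$. After identifying the two manifolds, the induced vector fields are $C^\rho$-close. We apply this three times, each time with an error as small as we wish.

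**Step 1: a polynomial field.** Embed $\mathcal M$ in $\mathbb R^n\setminus\{0\}$. Extend $g$ to a tubular neighborhood, add a strong contraction along the normal fibers, and cut off. Then $\mathcal M$ is $\nu$-attracting for a smooth field that vanishes near $0$. Approximate this field in $C^\nu$ on a large ball by a polynomial field
$$P_i(u)=\sum_{1\le|\alpha|\le d}P_{i\alpha}u^\alpha .$$
By persistence, $P$ has a $\nu$-attracting copy of $\mathcal M$ carrying a field close to $g$.

**Step 2: an equivariant quadratic field.** For $1\le i\le n$, put
$$a_i=(d+2)^i,\qquad b_i=(d+2)^{n+i},\qquad K=\{1,\dots,2b_n\}.$$
Call the numbers $b_i$ and $a\cdot\alpha$, for $1\le|\alpha|\le d$, the *data modes*. Call the other elements of $K$ the *reference modes*. By uniqueness of expansions in base $d+2$, the data modes are distinct, and the numbers $2b_i$ and $b_i+a\cdot\alpha$ are reference modes.

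The data modes are multiples of $d+2\ge3$. So $1$ and $2$ are reference modes, and for each reference mode $j\ge3$ we can choose $j'\in\{1,2\}$ such that $j-j'$ is a reference mode.

Write $u_i=z_{b_i}$ and $\xi_\alpha=z_{a\cdot\alpha}$, and let $e_i$ be the unit multi-indices. For $|\alpha|\ge2$, choose $i(\alpha)$ with $\alpha_{i(\alpha)}>0$. For small $\delta>0$, define a vector field $Q$ on $\mathbb C^K$. On the reference modes it is
$$\dot z_1=z_1-\bar z_1z_2,\qquad \dot z_2=3(z_1^2-z_2),\qquad \dot z_j=z_{j'}z_{j-j'}-z_j\quad(j\ge3). \tag{12}$$
On the data modes it is
$$
\begin{aligned}
\dot u_i&=z_{2b_i}\bar u_i-u_i+\delta\sum_\alpha P_{i\alpha}\,z_{b_i+a\cdot\alpha}\,\bar\xi_\alpha,\\
\dot\xi_{e_i}&=z_{b_i+a_i}\bar u_i-\xi_{e_i},\\
\dot\xi_\alpha&=\xi_{e_{i(\alpha)}}\xi_{\alpha-e_{i(\alpha)}}-\xi_\alpha\qquad(|\alpha|\ge2).
\end{aligned} \tag{13}
$$
The coefficients are real and the weights match. So $Q$ is equivariant, and $Q=\Lambda+Q_2$ with $\Lambda$ linear and $Q_2$ quadratic.

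Let $\Sigma$ be the affine space on which all reference variables equal $1$ and all data variables are real. It is invariant, and on it (13) reads
$$\dot u_i=\delta\sum_\alpha P_{i\alpha}\xi_\alpha,\qquad \dot\xi_{e_i}=u_i-\xi_{e_i},\qquad \dot\xi_\alpha=\xi_{e_{i(\alpha)}}\xi_{\alpha-e_{i(\alpha)}}-\xi_\alpha .$$
This is a slow–fast system with critical manifold $\xi_\alpha=u^\alpha$. Its fast Jacobian is triangular, with diagonal entries $-1$.

By Fenichel's theorem [F2], over our ball there is a locally invariant graph $\mathcal S=\{\xi=\xi^\delta(u)\}$, with $\xi^\delta_\alpha\to u^\alpha$ in $C^\nu$ as $\delta\to0$. On this graph $\dot u=\delta P^\delta(u)$, where $P^\delta\to P$ in $C^\nu$. By persistence, $\mathcal S$ contains a copy $\mathcal M_\delta$ of $\mathcal M$ carrying $\delta$ times a field close to $g$. It is $\nu$-attracting within $\mathcal S$, with rates $\delta\omega$ and $\delta\kappa$, where $\kappa>\nu\omega$ are independent of $\delta$.

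Let $\mathcal O$ be the union of the rotations of $\mathcal M_\delta$. Since $z_1=1$ on $\mathcal M_\delta$, we have $\mathcal O\cong\mathcal M\times S^1$.

*Claim: $\mathcal O$ is $\nu$-attracting in $\mathbb C^K$ for small $\delta$.*

By symmetry it suffices to work over $\mathcal M_\delta$. There the variational flow preserves the filtration
$$T\mathcal M_\delta\subset T\mathcal S\subset\mathbb R^{\rm data}\subset\mathbb C^{\rm data}\subset\mathbb C^K .$$
We examine the successive quotients.

1. On $T\mathcal S/T\mathcal M_\delta$, the contraction rate is $\delta\kappa$.

2. On $\mathbb R^{\rm data}/T\mathcal S$, use the coordinate $\xi-\xi^\delta(u)$. Up to $O(\delta)$, the coefficient matrix is bounded and triangular, with diagonal entries $-1$.

3. On $\mathbb C^{\rm data}/\mathbb R^{\rm data}$, use the imaginary parts. Order the $u_i$ first and then the $\xi_\alpha$ by degree. By (13), up to $O(\delta)$, the matrix is bounded and triangular, with diagonal entries $-2$ and $-1$.

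4. On $\mathbb C^K/\mathbb C^{\rm data}$, we get the linearization of (12) at $(1,\dots,1)$. It is block triangular, with diagonal entries $-1$ for $j\ge3$. The real and imaginary parts of $(z_1,z_2)$ have the blocks
$$\begin{pmatrix}0&-1\\6&-3\end{pmatrix},\qquad\begin{pmatrix}2&-1\\6&-3\end{pmatrix}.$$
The eigenvalues of the first have real part $-3/2$. Those of the second are $0$ and $-1$. The simple eigenvalue $0$ corresponds to the rotation direction, which is tangent to $\mathcal O$.

In cases 2 and 3, a diagonal rescaling makes the triangular off-diagonal entries small. So the contraction rate is at least $1/2$ for small $\delta$.

By variation of constants, a bounded block triangular system contracts at every rate below the least rate of its diagonal blocks. Thus the normal bundle of $\mathcal O$ contracts at every rate below $\min(\delta\kappa,1/2)$. Tangent vectors grow at rate at most $\delta\omega$, because the flow preserves the infinitesimal rotation. This proves the claim.

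The real parts of the same computation show that $\mathcal M_\delta$ is $\nu$-attracting in $\mathbb R^K$. Now fix $\delta$.

**Step 3: the network.** Apply Theorem 2(a) with $N=2$, $\tau=1$ and $g_s=s\Lambda+Q_2$. This gives a family $F_s\in\mathcal N_3$, stably critical at $s=0$, with a $C^{\nu+3}$ reduced field
$$f(z,s)=s\Lambda z+Q_2(z)+R(z,s),\qquad R=O(|z|^3).$$
For $s>0$, put $z=s\zeta$. Then
$$\dot\zeta=s\big(Q(\zeta)+s^{-2}R(s\zeta,s)\big),$$
and $s^{-2}R(s\zeta,s)=O(s)$ in $C^\nu$ on bounded sets.

The perturbed field is equivariant, so it preserves $\mathbb R^K$. Hence $\mathcal M_\delta$ persists as a manifold $\mathcal M'\subset\mathbb R^K$, and $\mathcal O$ persists as a manifold $\mathcal O'\subset\mathbb C^K$. Since $\zeta_1>0$ on $\mathcal M'$, the rotations of $\mathcal M'$ form an invariant copy of $\mathcal M\times S^1$ near $\mathcal O$. By maximality this copy lies in $\mathcal O'$. It equals $\mathcal O'$, because both are closed connected manifolds of the same dimension. The flow on it has the stated form, with $c=\delta$.

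Let $\mathcal A_s$ be the lift of $s\mathcal O'$ to the center manifold. It remains to prove attraction in $X$. Put $z=\Pi v$ and $e=(I-\Pi)v-\psi(z,s)$. By (2), as $(v,s)\to0$,
$$\dot e=DF_0(0)e+o(1)\|e\|,\qquad \dot z=f(z,s)+O(\|e\|).$$
On $X_{\ell K}^\perp$ we have $DF_0(0)\le-1/2$. So $e$ decays exponentially while $v$ stays in a fixed neighborhood of $0$.

Fix $s$, and choose $T$ such that the reduced time-$T$ map at least halves small distances to $s\mathcal O'$. By Gronwall's inequality, $\Delta(t)=\operatorname{dist}(z(t),s\mathcal O')$ satisfies
$$\Delta(t+T)\le\tfrac12\Delta(t)+C\|e(t)\|.$$
By induction, solutions starting close to $\mathcal A_s$ stay close to it and converge to it exponentially.

**Two bodies do not suffice.** The field $F_{(m)}$ is the $L^2$-gradient of
$$\frac1{2m}\iint W(m(y-x))\cos\big(m(\Theta(y)-\Theta(x))\big)\,dx\,dy.$$
Every network in $\mathcal N_2$ is therefore a gradient system, and has no nonconstant periodic orbit. So the conclusion fails for a nowhere vanishing field $g$ on a circle and small $\varepsilon$. ∎
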